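\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{On Pairs of Log-Concave Distributions and the Joint Range of their $f$-divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the joint range of any $k$ $f$-divergences over all pairs of log-concave distributions in all dimensions. The whole range is attained in dimension $k+1$, and dimension $k$ may be needed. Applications include sharp dimension-free versions of the theorems of Chernoff and Stein for a single observation. In particular, the R\'enyi divergences of a log-concave pair give its Bayes error within a factor $\sqrt6$ by a saddle-point formula.
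\end{abstract}

\section{Divergences and log-concave distributions}

\IEEEPARstart{I}{nequalities} between $f$-divergences \cite{Csiszar,Ali} serve mainly to bound a quantity that is hard to compute, such as the error of the best test, by one that is easy to compute. Harremo\"es and Vajda \cite{HV} found all inequalities between two $f$-divergences. They showed that two-point distributions generate the joint range by convex combinations, and that four points suffice to attain all of it. Guntuboyina, Saha and Schiebinger \cite{GSS} treated several divergences at once.

These bounds cannot be improved for arbitrary distributions. Their extremal pairs, however, are far from Gaussian, exponential or logistic distributions, from uniform distributions on convex bodies, and from products of these. All of the latter are \emph{log-concave}: they have a density on some $\R^n$ whose logarithm is concave, with the value $-\infty$ allowed. Here we solve the joint range problem for this class, with no restriction on the dimension. The class is not closed under mixing, which is the operation behind the argument of \cite{HV}.

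Throughout, $f$ is convex on $(0,\infty)$ with $f(1)=0$. For distributions $P,Q$ with densities $p,q$ we put
\[
D_f(P,Q)=\int q\,f(p/q),
\]
where the integrand is defined by its limits when $p$ or $q$ vanishes. A test has error probabilities $\alpha=P(\text{decide }Q)$ and $\beta=Q(\text{decide }P)$. The \emph{risk curve} of the pair is
\begin{equation}
R(t)=\int\min(p,e^tq)=\min_{\text{tests}}\,(\alpha+e^t\beta),\quad t\in\R. \label{risk}
\end{equation}
Thus $R(t)/(1+e^t)$ is the Bayes error for prior odds $e^t$ on $Q$. The curve determines the pair up to equivalence of experiments \cite{Torgersen}. For $P=Q$ it is $R_*(t)=\min(1,e^t)$.

Let $m_f$ be the image of the Stieltjes measure $df'$ under the logarithm. This is a locally finite measure on $\R$, and every finite measure occurs for some $f$. The integral representation of $f$-divergences \cite{OV,LV} can be written as
\begin{equation}
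D_f(P,Q)=D_f(R):=\int(R_*-R)\,dm_f. \label{rep}
\end{equation}
It follows by writing $f$, less a tangent at $1$, as a mixture of the functions $(x-\gamma)_+$ with $\gamma>1$ and $(\gamma-x)_+$ with $\gamma\le1$. In particular $R\le S$ implies $D_f(R)\ge D_f(S)$.

\begin{example}
Total variation corresponds to a point mass at $0$. We measure it by the \emph{overlap}
\[
\omega=R(0)=1-\tfrac12\|P-Q\|_1 .
\]
For information divergence $D(P\|Q)$ we have $f(x)=x\ln x$, and $m_f$ is Lebesgue measure.
\end{example}

\begin{example}
The power and R\'enyi divergences of orders in $(0,1)$ are functions of
\begin{equation}
Z(s)=\int p^{1-s}q^s=s(1-s)\int R(t)e^{-st}\,dt. \label{Z}
\end{equation}
The Chernoff information \cite{Chernoff} is $C=-\ln\inf_{0<s<1}Z(s)$, and $\omega\le e^{-C}$.
\end{example}

\begin{example}\label{bsc}
Chernoff's bound has the right exponent for large samples, but not for one observation. The pair $P=(1-\varepsilon,\varepsilon)$, $Q=(\varepsilon,1-\varepsilon)$ with $\varepsilon<1/2$ has $\omega=2\varepsilon$ and $e^{-C}=\sqrt{\omega(2-\omega)}$. This is the worst case among arbitrary distributions \cite{Sason}.
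\end{example}

We shall prove that the risk curve of a log-concave pair is log-concave, and that up to closure this is the only new constraint (Theorem~\ref{curves}). This gives the exact joint range of any $k$ divergences, with the dimension in the role of the alphabet size (Theorems~\ref{range} and \ref{needed}). For bounds on testing errors, Laplace distributions replace two-point distributions (Theorem~\ref{laplace}). One consequence is that the behavior in Example~\ref{bsc} cannot occur. A formula of Bahadur--Rao type \cite{BR} holds for a single observation, up to sharp universal constants (Theorem~\ref{saddle}).

Distances between log-concave measures were compared in \cite{Meckes}, and concentration of the log-density was proved in \cite{BM}, with bounds that depend on the dimension. Testing between translates of symmetric log-concave noise has been studied in differential privacy \cite{AD,Vinterbo}. Reid and Williamson \cite{RW} derived Pinsker-type inequalities for arbitrary distributions by optimizing over risk curves. We also borrow two ideas from convex geometry. The overlap of a log-concave function with its translates was studied in \cite{ABG}, where exponential densities with simplicial level sets are extremal, as simplices are in \cite{RS}. The counting of perturbations of a log-concave function is due to Fradelizi and Gu\'edon \cite{FG}; we apply it to risk curves instead of densities.

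\section{Risk curves of log-concave pairs}

\begin{definition}
The class $\cR$ consists of the zero function and all functions $R=e^\rho$ such that $\rho:\R\to\R$ is concave, has all its slopes in $[0,1]$, and satisfies $\rho(t)\le\min(0,t)$.
\end{definition}

\begin{lemma}\label{param}
Let $R=e^\rho\in\cR$. The limits
\[
a=\lim_{t\to\infty}R(t),\qquad b=\lim_{t\to-\infty}e^{-t}R(t)
\]
lie in $(0,1]$, the measure $w=-\rho''$ is a probability measure with mean $\ln(a/b)$, and
\begin{equation}
R(t)=a\exp\Big(-\int(\theta-t)_+\,dw(\theta)\Big). \label{w}
\end{equation}
Conversely, every such triple $(a,b,w)$ defines a member of $\cR$.
\end{lemma}

\begin{IEEEproof}
The function $\rho(t)$ is nondecreasing, $\rho(t)-t$ is nonincreasing, and both are at most $0$. Hence the two limits exist and lie in $(0,1]$. This forces the slope of $\rho$ to tend to $0$ at $+\infty$ and to $1$ at $-\infty$. So $w$ is a probability measure and the right derivative of $\rho$ is $w((t,\infty))$. Integration from $t$ to $\infty$ gives (\ref{w}). Equivalently,
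\[
\rho(t)-t=\ln a-\int\max(\theta,t)\,dw(\theta),
\]
and $t\to-\infty$ gives the mean of $w$. Conversely, these formulas define a concave $\rho$ with slopes in $[0,1]$ such that $\rho(t)\le\ln a$ and $\rho(t)-t\le\ln b$.
\end{IEEEproof}

If $R$ is the risk curve of $(P,Q)$, then $a=P(q>0)$ and $b=Q(p>0)$. Thus $a=b=1$ means that $P$ and $Q$ are mutually absolutely continuous.

\begin{theorem}\label{curves}
\begin{enumerate}
\item The risk curve of every log-concave pair belongs to $\cR$.
\item Suppose that $R\in\cR$ is nonzero and that $w$ is supported on $r$ points. Then $R$ is the risk curve of a log-concave pair on $\R^r$. If $a=b=1$, it is the risk curve of two translates of one log-concave distribution on $\R^{r-1}$.
\item Every $R\in\cR$ is a decreasing limit of risk curves of such translates.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
1) The function $(x,t)\mapsto\min(p(x),e^tq(x))$ is log-concave on $\R^{n+1}$. Marginals of log-concave functions are log-concave by Pr\'ekopa's theorem \cite{Prekopa}, so $R$ is log-concave. By (\ref{risk}), $R$ is nondecreasing, $e^{-t}R(t)$ is nonincreasing, and $R\le R_*$. In particular $R$ is either zero or everywhere positive.

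2) Let $w$ have masses $w_j>0$ at the points $\theta_j$, $j=1,\dots,r$. Assume first that $a=b=1$. Then the vector $\theta$ lies in the hyperplane
\[
H=\Big\{x\in\R^r:\sum_jw_jx_j=0\Big\}.
\]
The function $\max_jx_j$ is convex, positively homogeneous, and positive on $H\setminus\{0\}$. For a suitable constant $c$,
\[
p(x)=c\exp\big(-\max_jx_j\big),\qquad q(x)=p(x+\theta)
\]
are therefore log-concave probability densities on $H$. Fix $t$ and put $y_j=(\theta_j-t)_+$ and $\bar y=\sum_jw_jy_j$. Then $y-\bar y\mathbf 1\in H$, and
\begin{align*}
\min\big(p(x),e^tq(x)\big)&=c\exp\big(-\max_j(x_j+y_j)\big)\\
&=e^{-\bar y}\,p(x+y-\bar y\mathbf 1).
\end{align*}
The integral over $H$ is $e^{-\bar y}$, which is (\ref{w}).

For general $a,b$, translate $w$ so that its mean is $0$, and let $R_0$ be the risk curve of the pair just constructed from this measure. Add an independent coordinate that is uniform on $[1-1/a,1]$ under $P$ and uniform on $[0,1/b]$ under $Q$. The two intervals meet in $[0,1]$, so the new risk curve is $aR_0(t-\ln(a/b))=R(t)$.

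3) Let $R=e^\rho$ and $\rho^*(s)=\sup_u(\rho(u)-su)$. On $[0,1]$ this function is finite, convex and lower semicontinuous, hence continuous. Since $\rho$ is the infimum of its tangents, $\rho(t)=\inf_i(s_it+\rho^*(s_i))$, where $s_1,s_2,\dots$ are the rationals in $(0,1)$. The curves
\[
R_N(t)=\min\Big(1,\;e^t,\;\min_{i\le N}e^{s_it+\rho^*(s_i)}\Big)
\]
decrease to $R$. They lie in $\cR$ and have $a=b=1$ and finitely supported $w$. For $R=0$ use $\min(1,e^t,e^{t/2-N})$.
\end{IEEEproof}

The class $\cR$ is closed under pointwise limits. Hence it also contains the risk curve of any two random sequences with log-concave finite-dimensional distributions, and all the bounds below apply to such sequences.

\section{Joint range and dimension}

Fix convex functions $f_1,\dots,f_k$ that vanish at $1$.

\begin{definition}
A point $d\in\R^k$ is \emph{achievable in dimension $n$} if there are log-concave distributions $P,Q$ on $\R^n$ with $D_{f_j}(P,Q)=d_j$ for all $j$.
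\end{definition}

Adding an independent coordinate with the same log-concave distribution under $P$ and $Q$ shows that such a point is achievable in all higher dimensions.

\begin{theorem}\label{range}
For $d\in\R^k$ the following are equivalent.
\begin{enumerate}
\item The point $d$ is achievable in some dimension.
\item There is $R\in\cR$ with $D_{f_j}(R)=d_j$ for all $j$.
\item The point $d$ is achievable in dimension $k+1$.
\end{enumerate}
If $d$ is achieved by a mutually absolutely continuous log-concave pair, it is achieved by two translates of one log-concave distribution on $\R^{k+1}$.
\end{theorem}

\begin{IEEEproof}
Theorem~\ref{curves} shows that 1) implies 2), and trivially 3) implies 1). Assume 2).

Give $C(\R)$ the topology of locally uniform convergence. The members of $\cR$ are bounded by $1$ and are $1$-Lipschitz, and $\cR$ is closed. By Fatou's lemma the set
\[
K=\{S\in\cR: D_{f_j}(S)\le d_j\text{ for all }j\}
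\]
is closed. By the Arzel\`a--Ascoli theorem, $K$ and its closed convex hull $\hat K$ are compact and metrizable. Choquet's theorem represents $R$ as the barycenter of a probability measure $\pi$ on the extreme points of $\hat K$, and by Milman's theorem these points lie in $K$ \cite{Phelps}. Thus $R(t)=\int S(t)\,d\pi(S)$ for all $t$, and Tonelli's theorem gives
\[
d_j=\int D_{f_j}(S)\,d\pi(S).
\]
The integrand is at most $d_j$, so it equals $d_j$ almost surely. Similarly, if $R$ has $a=b=1$, then by monotone convergence almost every $S$ has $a=b=1$. Fix an extreme point $S$ with these properties. If $S=0$, two uniform distributions on disjoint intervals achieve $d$. Otherwise let $(a,b,w)$ now denote the triple of $S$.

We claim that the support of $w$ has at most $k+2$ points, and at most $k+1$ points unless $a=b=1$. By Theorem~\ref{curves} this implies 3) and the final assertion.

Suppose that the support contains $r$ distinct points. Choose disjoint bounded open intervals around them, and let $\nu_1,\dots,\nu_r$ be the restrictions of $w$ to these intervals. Consider the functions
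\[
W(t)=c_0+\sum_{i=1}^rc_i\int(\theta-t)_+\,d\nu_i(\theta)
\]
with $\sum_{i\ge1}c_i\nu_i(\R)=0$. They form a space of dimension $r$. Each is Lipschitz and is constant near $+\infty$ and near $-\infty$. We impose the linear conditions
\begin{gather*}
W(+\infty)=0\ \text{ if }a=1,\qquad W(-\infty)=0\ \text{ if }b=1,\\
\int SW\,dm_{f_j}=0,\qquad j=1,\dots,k.
\end{gather*}
The integrals converge absolutely. Indeed, if $a=1$ then $W$ vanishes near $+\infty$. If $a<1$ then $S\le(R_*-S)/(1-a)$ on $[0,\infty)$, and $R_*-S$ is integrable because $d_j<\infty$. The same argument with $b$ applies on $(-\infty,0]$.

If the claim fails, we can take $r$ larger than the number of conditions, so some $W\ne0$ satisfies all of them. Put $S_\varepsilon=S\cdot(1+\varepsilon W)$. For small $\varepsilon$ of either sign we have, as measures,
\[
\big(\ln(1+\varepsilon W)\big)''\le\frac{\varepsilon W''}{1+\varepsilon W}\le2|\varepsilon|\max_i|c_i|\;w\le w .
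\]
Hence $\ln S_\varepsilon$ is concave. Near $\pm\infty$ it differs from $\ln S$ by constants, so its slopes lie in $[0,1]$. The limits $a(1+\varepsilon W(+\infty))$ and $b(1+\varepsilon W(-\infty))$ are at most $1$ for small $\varepsilon$, which gives $S_\varepsilon\le R_*$. Thus $S_\varepsilon\in\cR$. It has the same divergences as $S$, so $S_\varepsilon\in K$. But $S=(S_\varepsilon+S_{-\varepsilon})/2$, which contradicts extremality.
\end{IEEEproof}

The dimension in Theorem~\ref{range} is optimal to within one.

\begin{theorem}\label{needed}
For every $k\ge2$ there are $f_1,\dots,f_k$ and a point that is achievable in dimension $k$ but in no lower dimension.
\end{theorem}

\begin{IEEEproof}
Let $t_j=j-k/2$ for $j=0,\dots,k$. Let $R$ be given by (\ref{w}) with $a=b=1$ and $w$ uniform on these points. By Theorem~\ref{curves} it is a risk curve in dimension $k$. We first choose $k$ divergences whose values single out $R$ in $\cR$. For a large constant $N$, take
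\begin{align*}
m_{f_1}&=\delta_{t_1}+N(\delta_{t_0}+\delta_{t_k}),\\
m_{f_j}&=\delta_{t_j}\quad(1<j<k),\\
m_{f_k}&=\textstyle\sum_{j=1}^k\delta_{t_j-1/2}.
\end{align*}
Let $S\in\cR$ have the same divergences as $R$, and put $y_j=S(t_j)$ and $z_j=R(t_j)$. Since $R=R_*$ at $t_0$ and $t_k$, both terms of
\[
\varepsilon=(z_0-y_0)+(z_k-y_k)
\]
are nonnegative. The first $k-1$ divergences give $y_1=z_1+N\varepsilon$ and $y_j=z_j$ for $1<j<k$. In particular $\varepsilon\le1/N$, so for $N\ge2/z_0$ the vector $y$ lies in the box $\prod_j[z_j/2,1]$. On this box the partial derivatives of $F(y)=\sum_{j=1}^k\sqrt{y_{j-1}y_j}$ lie between two positive constants $c_1\le c_2$ that do not depend on $N$. The last divergence and the log-concavity of $S$ give
\[
F(z)=\sum_{j=1}^kS(t_j-\tfrac12)\ge F(y)\ge F(z)+(c_1N-c_2)\varepsilon .
\]
For $N>c_2/c_1$ this forces $\varepsilon=0$. It also shows that $\ln S$ meets its chord at the midpoint of each $[t_{j-1},t_j]$, so it is affine there. Hence $S=R$ on $[t_0,t_k]$, and by the monotonicity of $S$ and $e^{-t}S$ on all of $\R$.

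Now let $p,q$ be log-concave densities on $\R^n$ with risk curve $R$. We show that $n\ge k$. Let $\Omega$ be the interior of the convex set $\{pq>0\}$. The function
\[
G(x,t)=\min\big(\ln p(x),\;t+\ln q(x)\big)
\]
is concave and continuous on $\Omega\times\R$. Put $g_t=e^{G(\cdot,t)}1_\Omega$, so that $\int g_t=R(t)$. Let $\kappa_j$ be the slope of $\ln R$ on $[t_{j-1},t_j]$.

We use Dubuc's theorem on equality in the Pr\'ekopa--Leindler inequality \cite{Dubuc}. It states that if nonnegative functions with positive finite integrals satisfy $u(\frac{x+y}2)^2\ge u_0(x)u_1(y)$ for all $x,y$, and $(\int u)^2=\int u_0\int u_1$, then $u_1$ is almost everywhere a constant multiple of a translate of $u_0$. Applied to $g_{t_{j-1}}$, $g_{t_j}$ and $g_{t_j-1/2}$, it gives a vector $v_j$ with
\[
g_{t_j}(x+v_j)=e^{\kappa_j}g_{t_{j-1}}(x)\quad\text{a.e.}
\]
The open convex set $\Omega$ is then invariant under translation by $v_j$, hence by all its real multiples, and the identity holds everywhere on $\Omega$. By concavity,
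\[
G(x+sv_j,t_{j-1}+s)\ge G(x,t_{j-1})+\kappa_js,\quad 0\le s\le1 .
\]
The exponentials of the two sides have the same integral over $\Omega$, so equality holds. Thus on $\Omega\times(t_{j-1},t_j)$ the derivative of $G$ in the direction $(v_j,1)$ is $\kappa_j$.

Let $h=\ln(p/q)$ on $\Omega$. By (\ref{risk}), the derivative of $R$ drops by $P(h=t_i)$ at $t_i$. So each set $\{h=t_i\}$, $i=0,\dots,k$, has positive measure. The gradient of a locally Lipschitz function vanishes almost everywhere on a level set. Hence there is a point $x_i$ with $h(x_i)=t_i$ at which $\ln p$ and $\ln q$ are differentiable with a common gradient $\xi_i$. Near $(x_i,t)$ we have $G=\ln p$ if $t>t_i$, and $G=t+\ln q$ if $t<t_i$. Therefore
\[
\langle\xi_i,v_j\rangle=\begin{cases}\kappa_j,&j>i,\\ \kappa_j-1,&j\le i.\end{cases}
\]
It follows that the matrix $\big(\langle\xi_{i-1}-\xi_i,v_j\rangle\big)_{i,j=1}^k$ is the identity. So $v_1,\dots,v_k$ are linearly independent and $n\ge k$.
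\end{IEEEproof}

We do not know whether dimension $k$ always suffices.

\section{Extremal pairs and the Bayes error}

For arbitrary distributions, the sharp lower bound on a divergence in terms of testing errors comes from two-point distributions. We now identify the pairs that replace them. For $0\le\kappa\le1$ and $L\ge0$ let
\[
R_{\kappa,L}(t)=\min\big(1,\;e^t,\;e^{\kappa t-L}\big).
\]
If $0<\kappa<1$, the measure $w$ has mass $1-\kappa$ at $-L/(1-\kappa)$ and mass $\kappa$ at $L/\kappa$. The construction in Theorem~\ref{curves} then gives the asymmetric Laplace densities
\begin{align*}
p(y)&=\kappa(1-\kappa)\exp\big(-\max\{(1-\kappa)y,-\kappa y\}\big),\\
q(y)&=p\Big(y+\frac L{\kappa(1-\kappa)}\Big).
\end{align*}
For $\kappa=1$ take $P$ uniform on $[0,1]$ and $Q$ uniform on $[0,e^L]$, and for $\kappa=0$ interchange them. We call all of these one-dimensional pairs \emph{Laplace pairs}.

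\begin{theorem}\label{laplace}
Consider log-concave pairs in all dimensions.
\begin{enumerate}
\item Among pairs with overlap $\omega\in(0,1]$, the minimum of $D_f$ is
\[
\min_{0\le\kappa\le1}D_f\big(R_{\kappa,\ln(1/\omega)}\big).
\]
\item Let $\alpha,\beta>0$ and $\alpha+\beta\le1$. Among pairs that admit a test with errors at most $\alpha$ and $\beta$, the minimum of $D_f$ is $\min_{0\le\kappa\le1}D_f(R_{\kappa,L(\kappa)})$, where
\[
L(\kappa)=\kappa\ln\frac\kappa\beta+(1-\kappa)\ln\frac{1-\kappa}\alpha .
\]
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
The minima over $\kappa$ exist by Fatou's lemma.

1) Let $\kappa$ be the slope of a tangent to $\ln R$ at $0$. Then $R\le R_{\kappa,\ln(1/\omega)}$, and (\ref{rep}) gives the lower bound. Each of these Laplace pairs has overlap $\omega$.

2) The lower bound is clear if $R=0$. Otherwise the concave function $\ln R$ lies below the convex function $\ln(\alpha+\beta e^t)$, so a line separates them. Its slope $\kappa$ lies in $[0,1]$. Since
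\[
\sup_t\big(\kappa t-\ln(\alpha+\beta e^t)\big)=L(\kappa)\ge0,
\]
this line lies below $\kappa t-L(\kappa)$. Hence $R\le R_{\kappa,L(\kappa)}$.

Conversely, $R_{\kappa,L(\kappa)}(t)\le\alpha+\beta e^t$ for all $\kappa$ and $t$. The error pairs of randomized tests form a compact convex set. If for the Laplace pair none of them were dominated by $(\alpha,\beta)$, separation would give a $t$ with $\alpha+\beta e^t<R_{\kappa,L(\kappa)}(t)$. So each of these Laplace pairs admits the required test.
\end{IEEEproof}

If all the R\'enyi divergences of orders in $(0,1)$ are available, the risk curve can be read off up to a constant factor.

\begin{theorem}\label{saddle}
Let $P,Q$ be log-concave and not mutually singular, and put
\[
\psi(s)=\ln\frac{Z(s)}{s(1-s)},\qquad 0<s<1 .
\]
For $t\in\R$ let $s$ be the unique minimizer of $\psi(s)+st$. Then
\[
\frac1{\sqrt{12}}\,\frac{e^{\psi(s)+st}}{\sqrt{\psi''(s)}}\;\le\;R(t)\;\le\;\frac1{\sqrt2}\,\frac{e^{\psi(s)+st}}{\sqrt{\psi''(s)}} .
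\]
Neither constant can be improved.
\end{theorem}

\begin{IEEEproof}
By (\ref{Z}), $e^\psi$ is the Laplace transform of $R$. So $\psi$ is smooth and strictly convex. It tends to $\infty$ at both endpoints because $a,b>0$. Hence the minimizer exists, is unique, and satisfies $\psi'(s)=-t$. The function
\[
g(u)=R(u)e^{-su-\psi(s)}
\]
is a probability density with mean $t$ and variance $\psi''(s)$, and it is log-concave by Theorem~\ref{curves}. Fradelizi \cite{Fradelizi} proved that a log-concave density on $\R$ with mean $t$ and variance $\sigma^2$ satisfies $1/12\le\sigma^2g(t)^2\le1/2$. This is the assertion.

For sharpness take $R=R_{1/2,L}$ and $t=0$. Then $s=1/2$, and $g(u)$ is proportional to $\min(e^{-|u|/2},e^{-L})$. For $L=0$ we get $\sigma^2g(0)^2=1/2$. As $L\to\infty$ we have $g(0)\sim1/(4L)$ and $\sigma^2\sim(4L)^2/12$.
\end{IEEEproof}

The theorem applies, for instance, to two Gaussian distributions with arbitrary means and nonsingular covariances, where $Z(s)$ is elementary. By Example~\ref{bsc}, the lower bound fails for arbitrary distributions with any positive constant.

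\section{Examples}

In this section $P$ and $Q$ are log-concave on a space of any dimension. We write $\bar\kappa=1-\kappa$.

\subsection{Total variation and Chernoff information}

Let $\omega>0$ and $L=\ln(1/\omega)$, and choose $\kappa$ with $R\le R_{\kappa,L}$. If $0<\kappa<1$, then (\ref{Z}) gives
\[
Z(\kappa)\le\kappa\bar\kappa\,e^{-L}\Big(\frac1{\bar\kappa}+\frac L{\kappa\bar\kappa}+\frac1\kappa\Big)=e^{-L}(1+L).
\]
If $\kappa=1$, then $Z(s)\le e^{-sL}$, which tends to $e^{-L}$ as $s\to1$. The case $\kappa=0$ is symmetric. Therefore
\begin{equation}
\omega\le e^{-C}\le\omega\Big(1+\ln\frac1\omega\Big). \label{chernoff}
\end{equation}
This is the exact joint range. Indeed, for $0\le\ell\le L$ the curve $e^{\ell-L}R_{1/2,\ell}$ is the risk curve of a log-concave pair by Theorem~\ref{curves}. It has overlap $\omega$, and by symmetry $e^{-C}=Z(1/2)=\omega(1+\ell)$.

So the square root in Example~\ref{bsc} is replaced by a logarithmic factor. Products of log-concave distributions are log-concave, so (\ref{chernoff}) applies at every sample size. If $0<C<\infty$, the number of independent observations needed to bring the overlap down to $e^{-\lambda}$ lies between $(\lambda-\ln(1+\lambda))/C$ and $\lceil\lambda/C\rceil$.

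\subsection{Error probabilities and information divergence}

By (\ref{rep}), the Laplace pair with $0<\kappa<1$ has information divergence
\begin{equation}
D_{\kappa,L}=\frac L\kappa-\frac{\bar\kappa}\kappa\big(1-e^{-L/\bar\kappa}\big). \label{KL}
\end{equation}
Moreover $D_{1,L}=L$, and $D_{0,L}=\infty$ for $L>0$.

Suppose that $D=D(P\|Q)$ is finite, and let $\kappa t-L$ be a tangent to $\ln R$. Then $L\ge0$, because $\ln R(t)\le\min(0,t)\le\kappa t$, and $D\ge D_{\kappa,L}$. In all cases it follows that
\begin{equation}
L\le\kappa D+\bar\kappa . \label{tangent}
\end{equation}
The tangent at $t=D-1$ now gives $\ln R(D-1)=\kappa(D-1)-L\ge-1$. By (\ref{risk}), every test satisfies
\begin{equation}
e\,\alpha+e^{D}\beta\ge1 . \label{stein}
\end{equation}
Thus $\beta\ge(1-e\alpha)e^{-D}$, which is the converse part of Stein's lemma for one observation. The threshold $1/e$ is the one familiar from Gr\"unbaum's inequality \cite{Grunbaum}. For two-point distributions, in contrast, $\beta$ can be of order $e^{-D/(1-\alpha)}$.

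The factor $1-e\alpha$ is optimal for every $0<\alpha<1/e$. Take $\kappa=1-e\alpha$ in part 2) of Theorem~\ref{laplace}. Then $L(\kappa)=\kappa\ln(\kappa/\beta)+\bar\kappa$, and (\ref{KL}) shows that $e^D\beta\to1-e\alpha$ as $\beta\to0$.

Inequality (\ref{stein}) also gives a bound of Fano type. Let $P_1,\dots,P_M$ and $Q$ be log-concave with $D(P_i\|Q)\le D$. Given an estimator of the index, apply (\ref{stein}) to the event that it returns $i$, and average over $i$. Its average error probability is at least $(1-e^D/M)/e$. This is bounded away from zero as soon as $\ln M$ exceeds $D$ by a constant, whereas Fano's inequality requires $\ln M$ to exceed $D$ by a constant factor.

\subsection{Total variation and information divergence}

Apply (\ref{tangent}) to a tangent at $0$, for which $L=\ln(1/\omega)$. If $L\ge1$ and $D<\infty$, then $\kappa>0$ and $\kappa D\ge L-\bar\kappa\ge\kappa L$. Hence
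\[
D(P\|Q)\ge\ln\frac1\omega\qquad\text{for }\omega\le\frac1e ,
\]
with equality for uniform distributions on nested intervals. For $\omega>1/e$ the lower boundary of the joint range is $\min_\kappa D_{\kappa,\ln(1/\omega)}$.

\subsection{Total variation and Jeffreys divergence}

Let $J=D(P\|Q)+D(Q\|P)$. Interchanging $P$ and $Q$ turns $R_{\kappa,L}$ into $R_{\bar\kappa,L}$, so a Laplace pair has $J=D_{\kappa,L}+D_{\bar\kappa,L}$. This is infinite if $\kappa\in\{0,1\}$ and $L>0$. For $0<\kappa<1$ put $\tau=1/(\kappa\bar\kappa)=1/\kappa+1/\bar\kappa\ge4$. By (\ref{KL}) and the inequality of arithmetic and geometric means,
\begin{align*}
\frac{\partial J}{\partial L}&=\tau\int_0^L\big(e^{-u/\kappa}+e^{-u/\bar\kappa}\big)\,du\\
&\ge4\big(1-e^{-\tau L/2}\big)\ge4\big(1-e^{-2L}\big),
\end{align*}
with equality for $\kappa=1/2$. Integrating from $L=0$ and using Theorem~\ref{laplace}, we obtain
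\[
J\ge4\ln\frac1\omega-2(1-\omega^2).
\]
For every $\omega\in(0,1]$, equality holds for two translates of the symmetric Laplace distribution. The sharp bound for arbitrary distributions is $2(1-\omega)\ln((2-\omega)/\omega)$ \cite{Gilardoni}, which is asymptotically half as large as $\omega\to0$.

\end{document}
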